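\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\omega}
\newcommand{\Cantor}{2^\omega}
\newcommand{\Strings}{2^{<\omega}}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\rt}{\langle\rangle}
\DeclareMathOperator{\rng}{range}
\title{The range of an Omega operator need not be Borel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03D32; Secondary 03E15, 68Q30}
\keywords{Halting probability, Omega operator, complete analytic set}

\begin{document}
\begin{abstract}
There is a universal prefix-free oracle machine whose relativized halting
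probabilities form a complete analytic set. This answers a question of
Downey, Hirschfeldt, Miller and Nies.
\end{abstract}
\maketitle

\section{Introduction}

The halting probability of a universal prefix-free machine, introduced
by Chaitin~\cite{Chaitin}, is the standard example of a random real.
The reals that arise in this way are well understood. By work of
Solovay, of Calude, Hertling, Khoussainov and Wang~\cite{CHKW}, and of
Ku\v{c}era and Slaman~\cite{KS}, they are exactly the $1$-random
left-r.e.\ reals in $(0,1)$. If we fix the machine and vary an oracle
instead, we obtain a function from Cantor space to the unit interval.
Much less is known about its set of values.

An oracle machine $M$ is \emph{prefix-free} if the domain of $M^X$ is
prefix-free for every $X\in\Cantor$. Write
\[
 \Omega_M^X=\sum_{M^X(\xi)\downarrow}2^{-|\xi|},\qquad
 \rng(\Omega_M)=\{\Omega_M^X:X\in\Cantor\}.
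\]
A prefix-free oracle machine $U$ is \emph{universal} if for every such
machine $M$ there is a string $\rho$ with
$U^X(\rho\xi)\simeq M^X(\xi)$ for all $X$ and $\xi$. In this case the
map $X\mapsto\Omega_U^X$ is called an \emph{Omega operator}.

Downey, Hirschfeldt, Miller and Nies~\cite{DHMN} developed the theory of
these operators; see also \cite[Chapter~15]{DH} and the
survey~\cite{Barmpalias}. They showed that every Omega operator is lower
semicontinuous, and is continuous exactly at the $1$-generic sequences.
Its range has positive measure and contains its infimum and supremum.
They gave an operator whose range is not closed. On the other hand, they
proved that the closure of the range is always arithmetical, and that
every point of the closure which is not $2$-random belongs to the range.

Several related functions have simple ranges. Becher, Figueira,
Grigorieff and Miller~\cite{BFGM} considered the probability of halting
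with output in a given set, and showed that its possible values form a
finite union of closed intervals. The continuous version of $\Omega$
studied by H\"olzl, Merkle, Miller, Stephan and Yu~\cite{HMMSY} has
compact range. For an Omega operator, the definition shows only that the
range is analytic. Downey, Hirschfeldt, Miller and
Nies~\cite[Section~9]{DHMN} asked whether it must be arithmetical, or at
least Borel. The weaker of these assertions is
\begin{equation}\label{eq:question}
 (\forall U)\ \bigl[U\text{ is universal}\ \Longrightarrow\
 \rng(\Omega_U)\text{ is Borel}\bigr].
\end{equation}

We show that \eqref{eq:question} is false, and that the analytic upper
bound is the best possible. Recall that an analytic set is
\emph{$\boldsymbol\Sigma^1_1$-complete} if every analytic subset of
$\N^\N$ is a continuous preimage of it.

\begin{theorem}\label{thm:main}
There is a universal prefix-free oracle machine $U$ such that
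$\rng(\Omega_U)$ is $\boldsymbol\Sigma^1_1$-complete. In particular,
$\rng(\Omega_U)$ is neither arithmetical nor Borel.
\end{theorem}

It follows that, for this machine, no Borel function assigns to each
halting probability an oracle that produces it
(Corollary~\ref{cor:fibres}). We also show that every Omega operator can
be given a complete analytic range by changing it on an arbitrarily
small cylinder (Corollary~\ref{cor:local}). We do not decide whether
the range is non-Borel for \emph{every} universal machine.

The difficulty is that $\Omega_U^X$ is always random relative to $X$.
To make the range complete, we want a continuous map $T\mapsto z_T$ from
trees to reals such that an oracle producing $z_T$ certifies that $T$ has
an infinite path. Yet the same oracle must know too little to compress
$z_T$. Moreover, every oracle has a halting probability, so incorrect
and unfinished certificates also contribute to the range.

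We deal with the second problem first. We build a machine which receives
a certificate in instalments and accepts each instalment only after
checking it. Incorrect oracles are given large values, and unfinished
oracles are recursive. For the first problem, the certificate is not a
path but an enumeration of an infinite, finitely branching tree. The
intended path is hidden among decoys, which are chosen to use up almost
all the measure available to the relativized randomness test.

Subsection~\ref{sec:prelim} fixes notation. Section~\ref{sec:machine}
constructs Omega operators whose small values are prescribed.
Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and
Section~\ref{sec:further} gives the corollaries and the remaining
questions.

\subsection{Preliminaries}\label{sec:prelim}

We refer to \cite{DH} for randomness and to \cite{Kechris} for
descriptive set theory. The prefix relation is $\preceq$, and $\prec$ is
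its strict version. For $t\in\Strings$, the cylinder above $t$ is $[t]$.
We write $\lambda$ for both fair-coin measure and Lebesgue measure, and
put $x_Z=\sum_iZ(i)2^{-i-1}$ for $Z\in\Cantor$.

A function $f:\Cantor\to[0,1]$ is \emph{lower semicomputable} if the
relation $q<f(X)$, for rational $q$, is $\Sigma^0_1$. Equivalently,
$f(X)=\sup_nf(X\restr n)$ for a recursive rational-valued function on
strings, also written $f$, which vanishes at the empty string and is
nondecreasing along extensions. By the relativized Kraft--Chaitin
theorem, which is uniform in the oracle, these are exactly the functions
$\Omega_M$ for prefix-free oracle machines $M$.

\begin{lemma}\label{lem:sum}
Let $V$ be universal, let $k\geq1$, and let $g$ be lower semicomputable
with values in $[0,1-2^{-k}]$. Then $2^{-k}\Omega_V+g$ is an Omega
operator.
\end{lemma}
\begin{proof}
Choose $M$ with $\Omega_M=g/(1-2^{-k})$. Put
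$U^X(0^k\xi)\simeq V^X(\xi)$, and put $U^X(t\xi)\simeq M^X(\xi)$ for every
other string $t$ of length $k$.
\end{proof}

An \emph{oracle test} is a family of open sets
$\mathcal W_k^Y\subseteq\mathbb R$, which are $\Sigma^0_1(Y)$ uniformly
in $k\in\N$ and $Y\in\Cantor$, with
$\lambda(\mathcal W_k^Y)\leq2^{-k}$. List all oracle tests effectively,
and let $\mathcal U^Y$ be the union over $e$ of component $e+10$ of the
$e$th test. Then $\lambda(\mathcal U^Y)\leq2^{-9}$, and every oracle test
satisfies
\begin{equation}\label{eq:universal}
 (\exists k)(\forall Y)\ \mathcal W_k^Y\subseteq\mathcal U^Y.
\end{equation}

A sequence is \emph{arithmetically random} if it belongs to no
arithmetical null class. This property is invariant under finite
changes. It holds for every sequence that is $1$-random relative to
$\emptyset^{(\omega)}$; see \cite[Section~6.8]{DH}. In particular, there
is a hyperarithmetical, arithmetically random sequence. When checking
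that a class is arithmetical, we use the fact that the measure of a
Boolean combination of $\Sigma^0_1(\emptyset^{(n)})$ classes is uniformly
recursive in $\emptyset^{(n+1)}$.

Finally, the nonempty trees on $\N$ form a closed subspace of
$2^{\N^{<\N}}$. The set of \emph{ill-founded} trees, those having an
infinite path, is $\boldsymbol\Sigma^1_1$-complete
\cite[Theorem~27.1]{Kechris}.

\section{Omega operators with prescribed small values}\label{sec:machine}

The next theorem confines the values below $1/2$, apart from countably
many, to the image of a given $\Pi^0_2$ class. The test used for part~(2)
is a uniform version of the one in the proof of the Ku\v{c}era--Slaman
theorem~\cite{KS}.

\begin{theorem}\label{thm:machine}
Let $\mathcal H\subseteq\Cantor$ be a $\Pi^0_2$ class, and let
$L:\Cantor\to[0,1/2]$ be lower semicomputable. There is a universal
prefix-free oracle machine $U$ with the following properties.
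\begin{enumerate}
\item Every $y\in\rng(\Omega_U)$ with $y<1/2$ is left-r.e.\ or equals
$L(Y)$ for some $Y\in\mathcal H$.
\item If $Y\in\mathcal H$ and $L(Y)\notin\mathcal U^Y$, then
$L(Y)\in\rng(\Omega_U)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose uniformly r.e.\ sets $H_n\subseteq\Strings$, closed under
extensions, such that $Y\in\mathcal H$ exactly when $Y$ has a prefix in
every $H_n$. Let $H_{n,s}$ be the part of $H_n$ enumerated by stage $s$.
Let $(t_s)_s$ be a recursive list in which every binary string occurs
infinitely often. Fix a universal machine $V$, and write
$\alpha=\Omega_V$.

Fix $k\in\N$ for the moment, and put $\varepsilon=2^{-k-1}$. Given $X$,
we define a counter $n_s$, a string $\pi_s$ and a rational $y_s$, all
depending only on $X\restr s$. Initially $n_0=y_0=0$ and $\pi_0$ is
empty. Call stage $s$ \emph{available} if
\begin{equation}\label{eq:available}
 \pi_s\prec t_s,\qquad t_s\in H_{n_s,s},\qquad
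 y_s\leq L(t_s)+2^{-n_s}.
\end{equation}
If $X(s)=1$ and $s$ is available, put $n_{s+1}=n_s+1$ and
$\pi_{s+1}=t_s$. Otherwise leave the counter and the string unchanged.
If $X(s)=1$ and $s$ is not available, we say that $X$ is \emph{rejected}
at $s$. Let $\ell_s=1/2$ if $X$ is rejected at some stage $\leq s$, and
let $\ell_s=L(\pi_{s+1})$ otherwise. Finally, set
\[
 d_s=\varepsilon\bigl(\alpha(X\restr(s+1))-\alpha(X\restr s)\bigr),
 \qquad y_{s+1}=\max\{y_s+d_s,\ell_s\}.
\]
The sequence $y_s-\varepsilon\alpha(X\restr s)$ is nondecreasing, and by
induction it lies in $[0,1/2]$. By Lemma~\ref{lem:sum}, the function
$f_k(X)=\lim_sy_s$ is therefore an Omega operator.

Suppose that $X$ is never rejected and has infinitely many ones. Then
$Y=\bigcup_s\pi_s$ is infinite and belongs to $\mathcal H$. We have
$y_s\geq L(\pi_s)$ for every $s$, while \eqref{eq:available} gives
$y_s\leq L(Y)+2^{-n_s}$ whenever $X(s)=1$. Hence
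\begin{equation}\label{eq:value}
 f_k(X)=L(Y).
\end{equation}
If $X$ is rejected, then $f_k(X)\geq1/2$. If $X$ has finitely many ones,
then it is recursive and $f_k(X)$ is left-r.e. Thus (1) holds for every
$k$.

To choose $k$, associate with each $Y\in\Cantor$ an oracle
$X=\Gamma_k(Y)$ by the recursion
\[
 X(s)=1\quad\Longleftrightarrow\quad
 s\text{ is available and }t_s\prec Y.
\]
This is well defined because availability of $s$ depends only on
$X\restr s$. The functionals $\Gamma_k$ are total and uniformly
recursive. The oracle $\Gamma_k(Y)$ is never rejected, and each of its
strings $\pi_s$ is a prefix of $Y$. Using the numbers $y_s$ and $d_s$
computed from this oracle, put
\[
 \mathcal W_k^Y=\bigcup_s(y_s-d_s,\,y_s+d_s).
\]
Since $\sum_s2d_s\leq2^{-k}$, this is an oracle test. Fix $k$ as
in~\eqref{eq:universal}, and let $U$ be universal with $\Omega_U=f_k$.

Let $Y\in\mathcal H$ satisfy $L(Y)\notin\mathcal U^Y$, and put
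$X=\Gamma_k(Y)$. By induction, $y_s\leq L(Y)$ for every $s$. Indeed,
$\ell_s\leq L(Y)$, and the inequalities $y_s\leq L(Y)<y_s+d_s$ would put
$L(Y)$ in $\mathcal W_k^Y$.

Suppose that $X$ has only finitely many ones, and let $n$ and $\pi$ be
the final values of $n_s$ and $\pi_s$. Choose $t\in H_n$ with
$\pi\prec t\prec Y$ and $L(t)\geq L(Y)-2^{-n}$. Every sufficiently large
stage $s$ with $t_s=t$ is available, so $X(s)=1$ at all these stages, a
contradiction. Thus $X$ has infinitely many ones and
$\bigcup_s\pi_s=Y$. By~\eqref{eq:value}, $\Omega_U^X=L(Y)$.
\end{proof}

\section{A complete analytic range}\label{sec:main}

Fix a hyperarithmetical, arithmetically random sequence $A$. Since
$\{A\}$ is $\Sigma^1_1$, there is a recursive tree
$T_A\subseteq\N^{<\N}$ which has a path, and all of whose paths $\psi$
satisfy $\psi(m)\equiv A(m)\pmod2$ for every $m$. To obtain it, code a
sequence $Z$ together with a witness $\chi$ for $Z\in\{A\}$ as
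$2\chi+Z$. Fix a path $\varphi$ through $T_A$.

We represent the points of $[1/16,3/16]$ by sequences, writing
\[
 z(Z)=\frac1{16}+\frac{x_Z}8\qquad(Z\in\Cantor).
\]

\subsection{Idea}

We assign disjoint finite blocks of positions to the edges of an
infinitely branching tree. A sequence $Z$ selects those edges on whose
blocks it differs from $A$. The real $z(Z)$ should be a halting
probability only if the selected edges contain an infinite path. We can
then code a tree $T$ by starting with $A$ and changing one block for each
edge of $T$.

The machine has no access to $A$. A node therefore includes a claim
about the contents of $A$ on the relevant block, together with a
proposed bound for one value of a path through $T_A$. Compactness ensures
that all claims along an infinite path are true. However, such a path
computes $A$, and the sequences $Z$ that we use agree with $A$ on almost
all even positions. An oracle that computed the path could not have
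halting probability $z(Z)$.

The oracle will instead enumerate an infinite tree of nodes in which a
node $\sigma$ has at most $r_\sigma$ children. By K\"onig's lemma, this
still proves that a path exists. Each finite part of the enumeration
rules out an open set of sequences $Z$, of measure at most $1/4$. Before
listing the intended child of $\sigma$, we look for another child, with
finitely many descendants, which would increase this measure by more
than $1/r_\sigma$. As long as there is one, we list it as a decoy. This
stops before all $r_\sigma$ places are taken. After that, no choice of
the intended child can cost more than $1/r_\sigma$.

The sets ruled out in this process form an arithmetical family. Since
$A$ is arithmetically random, a measure argument shows that there are
always infinitely many children whose blocks can be changed without
entering these sets. This gives enough room to embed $T$.

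\subsection{Construction}

Fix a recursive bijection $\sigma\mapsto\#\sigma$ from
$(\N\times\Strings)^{<\N}$ onto $\N$, and put
\[
 r_\sigma=2^{\#\sigma+6},\qquad k_\sigma=2\cdot\#\sigma+10.
\]
Then
\begin{equation}\label{eq:sums}
 \sum_\sigma r_\sigma2^{-k_\sigma}=\frac18,\qquad
 \sum_\sigma\frac4{r_\sigma}=\frac18.
\end{equation}
Effectively choose pairwise disjoint sets $F_{\sigma,i}$ of odd numbers,
for all $\sigma$ and all $i\in\N$, with $|F_{\sigma,i}|=k_\sigma$. These
are the \emph{blocks}. Let $Z[\sigma,i]$ be the word of length $k_\sigma$
that $Z$ carries on $F_{\sigma,i}$.

A \emph{node} is a sequence $\sigma=((i_0,u_0),\ldots,(i_{n-1},u_{n-1}))$
with $|u_l|=k_{\sigma\restr l}$ for all $l<n$. The empty node $\rt$ is
the root. The \emph{claims} of $\sigma$ are the statements
$A[\sigma\restr l,i_l]=u_l$ for $l<n$. Call $\sigma$ \emph{admissible}
if there is $\rho\in T_A$ of length $n$ such that
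\begin{itemize}
\item $\rho(l)\leq i_l$ for every $l<n$, and
\item whenever a claim of $\sigma$ assigns a bit to a position $m<n$,
this bit is $\rho(m)\bmod2$.
\end{itemize}
The admissible nodes form a recursive tree.

\begin{lemma}\label{lem:claims}
All claims made along an infinite path of admissible nodes are true.
Conversely, a node is admissible if its claims are true and its indices
satisfy $i_l\geq\varphi(l)$.
\end{lemma}
\begin{proof}
Along an infinite path, the witnesses $\rho$ form an infinite, finitely
branching subtree of $T_A$. A path through this subtree agrees modulo~$2$
with every claim, and also with $A$. For the converse, take
$\rho=\varphi\restr n$.
\end{proof}

For a node $\tau=\sigma\cat(i,u)$, put
\[
 E_\tau=\{Z\in\Cantor:Z[\sigma,i]=u\}.
\]
A \emph{history} is a finite or infinite sequence of distinct nonempty
admissible nodes such that the parent of each term is the root or an
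earlier term, and each node $\sigma$ has at most $r_\sigma$ children
among the terms. We use $p,q$ for finite histories and $h$ for infinite
ones. Put
\[
 S_p=\Cantor\setminus\bigcup\{E_\tau:\tau\text{ occurs in }p\}.
\]
This set is clopen, and $\lambda(S_p)\geq7/8$ by~\eqref{eq:sums}.

\smallskip
\noindent\emph{The function $L$.}
We reach a given real by adding a translation, supplied by the oracle,
to a relatively left-r.e.\ real. This device is used in~\cite{DHMN} to
show that every $2$-random real is a value of some Omega operator. For
$w\in\Cantor$, put
\[
 \mathcal O^w=\Bigl\{y\in\mathbb R:
 \lambda\{b\in\Cantor:y+x_b/4\in\mathcal U^{w\oplus b}\}>\frac1{16}\Bigr\}.
\]
This set is open and uniformly $\Sigma^0_1(w)$. By Fubini's theorem and
Markov's inequality, $\lambda(\mathcal O^w)\leq16\cdot2^{-9}=1/32$. Define
\[
 \beta(w)=\min\bigl([0,\infty)\setminus\mathcal O^w\bigr),\qquad
 L(w\oplus b)=\beta(w)+\frac{x_b}4.
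\]
Then $\beta(w)\leq1/32$. For rational $y\geq0$, we have $y<\beta(w)$
exactly when $[0,y]\subseteq\mathcal O^w$. By compactness, $\beta$ and
$L$ are therefore lower semicomputable. Since
$\beta(w)\notin\mathcal O^w$, every $w$ satisfies
\begin{equation}\label{eq:mostb}
 \lambda\{b:L(w\oplus b)\in\mathcal U^{w\oplus b}\}\leq\frac1{16}.
\end{equation}

\smallskip
\noindent\emph{The class $\mathcal H$.}
We code histories into $w$, alternating coding steps with steps that
force the value of $\beta$, as in Friedberg jump inversion. Since
$\beta$ is bounded, for every string $t$ and every $n$ there is
$t'\succeq t$ such that $\beta(t'')\leq\beta(t')+2^{-n}$ for all
$t''\succeq t'$. Let $\operatorname{ext}(t,n)$ be the first such $t'$;
it can be found recursively in $\emptyset'$. For the empty history $p$,
let $w_p$ be $\operatorname{ext}(t,0)$ with $t$ empty, and continue by
\[
 w_{p\cat\tau}=\operatorname{ext}(w_p0^{\#\tau}1,\,|p|+1).
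\]
Incomparable histories receive incomparable strings. Put
$I_p=[\beta(w_p),\beta(w_p)+2^{-|p|}]$, so that
\begin{equation}\label{eq:interval}
 \beta(w)\in I_p\qquad\text{for every }w\in[w_p].
\end{equation}
For an infinite history $h$, let $w_h=\bigcup_nw_{h\restr n}$. Let
$\mathcal H$ consist of the sequences $w_h\oplus b$, where $h$ is an
infinite history, such that every finite $p\prec h$ satisfies
\begin{equation}\label{eq:meets}
 (I_p+x_b/4)\cap\{z(Z):Z\in S_p\}\neq\varnothing.
\end{equation}

\begin{lemma}\label{lem:pi2}
The class $\mathcal H$ is $\Pi^0_2$.
\end{lemma}
\begin{proof}
Let $P$ be the tree of all prefixes of the strings $w_p0^j$. Suppose
$t\preceq w_p0^j$, with $p$ as short as possible. If $p=q\cat\tau$, then
minimality gives $w_q0^{\#\tau}1\preceq t$. Thus all terms of $p$ have
codes below $|t|$. Only finitely many histories need to be examined, so
$P\leq_T\emptyset'$.

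We claim that the sequences $w_h$ are exactly the paths through $P$ with
infinitely many ones. One inclusion is immediate. For the other, let $w$
be such a path. It extends the string of the empty history. Suppose that
$w_p\prec w$, and choose $j$ with $w_p0^j1\prec w$. A string $w_q0^m$ can
extend $w_p0^j1$ only if $p\cat\tau\preceq q$, where $\#\tau=j$. Applying
this to long prefixes of $w$ shows that $p\cat\tau$ is a history and that
$w_{p\cat\tau}\prec w$. The claim follows by induction.

Consequently $w\oplus b\in\mathcal H$ if and only if $w$ has infinitely
many ones, $w$ is a path through $P$, and \eqref{eq:meets} holds for
every $p$ with $w_p\prec w$. The first condition is $\Pi^0_2$. The
other two are $\Pi^0_1(\emptyset')$, and hence also $\Pi^0_2$.
\end{proof}

Let $U$ be the machine given by Theorem~\ref{thm:machine} for
$\mathcal H$ and $L$. This completes the construction.

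\subsection{Verification}

We first give a necessary condition and a sufficient condition for
$z(Z)$ to lie in $\rng(\Omega_U)$. We then choose the decoys and show
that blocks can be changed without losing the sufficient condition.
These facts together give the reduction.

\begin{lemma}\label{lem:necessary}
Suppose that $z(Z)\in\rng(\Omega_U)$ and that $z(Z)$ is not left-r.e.
Then there is an infinite path of admissible nodes such that every node
$\sigma\cat(i,u)$ on it satisfies $Z[\sigma,i]\neq u=A[\sigma,i]$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:machine}(1), $z(Z)=L(w_h\oplus b)$ for some
$w_h\oplus b\in\mathcal H$. By~\eqref{eq:meets}, choose
$Z_n\in S_{h\restr n}$ with $z(Z_n)\in I_{h\restr n}+x_b/4$. This
interval has length $2^{-n}$ and contains $z(Z)$ by~\eqref{eq:interval}.
Hence $z(Z_n)\to z(Z)$. Since $z(Z)$ is irrational, $Z_n\to Z$. The sets
$S_{h\restr n}$ are closed and decreasing, so $Z$ lies in all of them.

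The terms of $h$, together with the root, form an infinite, finitely
branching tree. Take a path through it. We have $Z\notin E_\tau$ for each
nonempty node $\tau$ on this path, and its claims are true by
Lemma~\ref{lem:claims}.
\end{proof}

For a finite history $p$, let $C_p$ be the set of $Z\in\Cantor$ for
which there are $w\in[w_p]$ and $b\in\Cantor$ with
\begin{equation}\label{eq:C}
 z(Z)-x_b/4\in I_p\qquad\text{and}\qquad
 z(Z)\notin\mathcal U^{w\oplus b}.
\end{equation}
Since $w$ and $b$ range over compact spaces, $C_p$ is a $\Pi^0_1$ class
with an index recursive in $w_p$ and $|p|$. The set \emph{ruled out}
by $p$ is
\[
 B_p=\Cantor\setminus\Bigl(S_p\cap\bigcap_{q\preceq p}C_q\Bigr).
\]
These sets are uniformly $\Sigma^0_1(\emptyset')$, and
$B_p\subseteq B_q$ when $p\preceq q$.

\begin{lemma}\label{lem:sufficient}
Every finite history $p$ satisfies $\lambda(B_p)\leq1/4$. If $h$ is an
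infinite history and $Z\notin\bigcup_nB_{h\restr n}$, then
$z(Z)\in\rng(\Omega_U)$.
\end{lemma}
\begin{proof}
Fix any $w\in[w_p]$, and consider the compact set
\[
 \{L(w\oplus b):b\in\Cantor\text{ and }
 L(w\oplus b)\notin\mathcal U^{w\oplus b}\}.
\]
By~\eqref{eq:mostb}, it omits measure at most $1/64$ from the interval
$[\beta(w),\beta(w)+1/4]$, which contains $[1/16,3/16]$. Hence it
contains $z(Z)$ for a set of $Z$ of measure at least $7/8$.
By~\eqref{eq:interval}, each such $Z$ belongs to $C_q$ for every
$q\preceq p$. Since also $\lambda(S_p)\geq7/8$, the first assertion
follows.

For the second, let $w^n,b^n$ witness that $Z\in C_{h\restr n}$. Then
$w^n\to w_h$, and along a subsequence $b^n$ converges to some $b$. The
intervals $I_{h\restr n}$ shrink to $\beta(w_h)$, so \eqref{eq:C} gives
$L(w_h\oplus b)=z(Z)$. The set $\{Y:z(Z)\notin\mathcal U^Y\}$ is closed,
so $z(Z)\notin\mathcal U^{w_h\oplus b}$. Finally, $z(Z)$ belongs to the
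intersection in~\eqref{eq:meets} for every $p\prec h$, so
$w_h\oplus b\in\mathcal H$. Apply Theorem~\ref{thm:machine}(2).
\end{proof}

We now choose the decoys. Let $\sigma$ be the root or a term of $p$. A
\emph{$\sigma$-extension} of $p$ is a history obtained by appending to
$p$ one child $\tau$ of $\sigma$, followed by finitely many proper
descendants of $\tau$, possibly none. Say that $p$ is
\emph{$\sigma$-saturated} if $\sigma$ has fewer than $r_\sigma$ children
in $p$, and every $\sigma$-extension $q$ of $p$ satisfies
$\lambda(B_q\setminus B_p)\leq1/r_\sigma$.

\begin{lemma}\label{lem:saturate}
Let $\sigma$ be the root or a term of $p$, and suppose that no child of
$\sigma$ occurs in $p$. By appending only proper descendants of $\sigma$,
we can extend $p$ to a $\sigma$-saturated history
$\operatorname{sat}(p,\sigma)$. The function $\operatorname{sat}$ can be
chosen to be arithmetical.
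\end{lemma}
\begin{proof}
As long as the current history has a $\sigma$-extension that increases
the measure ruled out by more than $1/r_\sigma$, pass to the first such
extension. By Lemma~\ref{lem:sufficient}, this happens fewer than
$r_\sigma/4$ times. Each step adds exactly one child of $\sigma$, so the
final history is $\sigma$-saturated. The procedure is recursive in
$\emptyset'''$.
\end{proof}

Define the \emph{regular} nodes $\sigma$, and a $\sigma$-saturated
history $p(\sigma)$ for each of them, by recursion. The root is regular,
and $p(\rt)$ is obtained by saturating the empty history at the root. If
$\sigma$ is regular and $\tau$ is an admissible child of $\sigma$ that
does not occur in $p(\sigma)$, then $\tau$ is regular and
\[
 p(\tau)=\operatorname{sat}\bigl(p(\sigma)\cat\tau,\,\tau\bigr).
\]
Here $p(\sigma)\cat\tau$ is a history because $p(\sigma)$ is
$\sigma$-saturated, and it contains no child of $\tau$. Observe that
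$p(\tau)$ is a $\sigma$-extension of $p(\sigma)$.

For a child $\tau$ of a regular node $\sigma$, put
$D_\tau=B_{p(\tau)}\setminus B_{p(\sigma)}$ if $\tau$ is regular, and
$D_\tau=\varnothing$ otherwise. In both cases,
\begin{equation}\label{eq:cost}
 \lambda(D_\tau)\leq\frac1{r_\sigma}.
\end{equation}
The definitions of regularity, $p(\sigma)$ and $D_\tau$ use the recursive
tree $T_A$, but they do not use $A$ or $\varphi$. They are arithmetical,
uniformly in the nodes.

Fix a regular node $\sigma$. For a word $v$ of length $k_\sigma$, let
$Z^{i,v}$ be the result of overwriting the block $F_{\sigma,i}$ of $Z$
with $v$. Put
\[
 W_{\sigma,i}=\bigl\{Z:Z^{i,v}\in D_{\sigma\cat(i,Z[\sigma,i])}
 \text{ for at least half of the words }v\bigr\}.
\]
The map $(Z,v)\mapsto(Z^{i,v},Z[\sigma,i])$ exchanges a block of $Z$ with
$v$, so it preserves the uniform measure on $\Cantor\times2^{k_\sigma}$.
By~\eqref{eq:cost}, the pairs $(Z,v)$ with
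$Z^{i,v}\in D_{\sigma\cat(i,Z[\sigma,i])}$ therefore have measure at most
$1/r_\sigma$. Hence $\lambda(W_{\sigma,i})\leq2/r_\sigma$.

We next cover the part of Cantor space on which these sets persist. The
covering is similar to those used in~\cite{BMSV} for lower limits of open
sets. Let $N_\sigma$ be the union of all cylinders $[t]$ such that
\[
 \lambda(W_{\sigma,i}\cap[t])\geq\tfrac12\lambda[t]
 \qquad\text{for all but finitely many }i.
\]
For finitely many disjoint cylinders of this kind, a single large $i$
shows that their total measure is at most $4/r_\sigma$. Thus
$\lambda(N_\sigma)\leq4/r_\sigma$.

For a finite set $\Lambda$ of regular nodes, put
\[
 G_\Lambda=\Cantor\setminus\Bigl(\,
 \bigcup_{\sigma\text{ regular}}N_\sigma\ \cup\
 \bigcup_{\sigma\in\Lambda}B_{p(\sigma)}\Bigr).
\]
This class is closed and arithmetical. By~\eqref{eq:sums} and
Lemma~\ref{lem:sufficient},
\begin{equation}\label{eq:positive}
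 \lambda(G_{\{\rt\}})\geq\frac58.
\end{equation}

The following lemma is the inductive step of the reduction. Changing a
random sequence at sparse positions while remaining in a closed class is
also the method behind the indifferent sets of Figueira, Miller and
Nies~\cite{FMN}. Here we must in addition avoid a set that depends on
the block being changed.

\begin{lemma}\label{lem:step}
Let $\sigma\in\Lambda$, and let $Z\in G_\Lambda$ be arithmetically
random. For infinitely many $i$, there is a word $v$ of length $k_\sigma$
such that
\[
 Z^{i,v}\in G_\Lambda\setminus D_{\sigma\cat(i,Z[\sigma,i])}.
\]
\end{lemma}
\begin{proof}
Write $G=G_\Lambda$, and put
\[
 R_i=\{X\in G:X^{i,v}\notin G\text{ for at least half of the words }v\}.
\]
We first show that $\lambda(R_i)\to0$. Given $\delta>0$, choose a clopen
set $K$ with $\lambda(G\mathbin\triangle K)<\delta$. Since the blocks are
disjoint, membership in $K$ does not depend on $F_{\sigma,i}$ when $i$ is
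large. For such $i$, if $X\in G$ and $X^{i,v}\notin G$, then
$X\in G\setminus K$ or $X^{i,v}\in K\setminus G$. These pairs $(X,v)$
have measure less than $\delta$, so $\lambda(R_i)<2\delta$.

If $Z\notin W_{\sigma,i}\cup R_i$, then each of the two requirements on
$v$ fails for fewer than half of the words, and a suitable $v$ exists.
It therefore suffices to prove that each of the arithmetical classes
\[
 Q_j=G\cap\bigcap_{i\geq j}(W_{\sigma,i}\cup R_i)
\]
is null. Suppose not. By the Lebesgue density theorem, there is a
cylinder $[t]$ with $\lambda(Q_j\cap[t])>\frac12\lambda[t]$. For
$i\geq j$ we have $\lambda(Q_j\setminus W_{\sigma,i})\leq\lambda(R_i)$.
Hence $\lambda(W_{\sigma,i}\cap[t])\geq\frac12\lambda[t]$ for all large
$i$, and $[t]\subseteq N_\sigma$. This is impossible because $[t]$ meets
$G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The range of $\Omega_U$ is analytic, since $\Omega_U$ is a Borel
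function. We construct a continuous map $T\mapsto Z_T$ on the nonempty
trees $T\subseteq\N^{<\N}$ such that
\begin{equation}\label{eq:reduction}
 T\text{ is ill-founded}\quad\Longleftrightarrow\quad
 z(Z_T)\in\rng(\Omega_U).
\end{equation}

By~\eqref{eq:positive} and the zero-one law, the sequences with no
finite variant in $G_{\{\rt\}}$ form an arithmetical null class. We may
therefore fix a finite variant $Z_0$ of $A$ in $G_{\{\rt\}}$. Enumerate
$\N^{<\N}$ without repetition as $a_0,a_1,\ldots$, with each string
listed after its proper prefixes.

Given $T$, we define sequences $Z_n$ and a map $e$ from $T$ to the
regular nodes, starting with $e(a_0)=\rt$. Put
$\Lambda_n=\{e(a_m):m\leq n,\ a_m\in T\}$. We maintain the following
conditions.
\begin{enumerate}
\item $Z_n$ is a finite variant of $A$ and belongs to $G_{\Lambda_n}$.
\item Every node in $\Lambda_n$ has true claims, and its indices satisfy
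$i_l\geq\varphi(l)$.
\end{enumerate}

Consider step $n\geq1$. If $a_n\notin T$, put $Z_n=Z_{n-1}$. Otherwise
let $\sigma$ be the image under $e$ of the parent of $a_n$. All
sufficiently large $i$ have the following properties:
\begin{itemize}
\item $i\geq\varphi(|\sigma|)$ and $\min F_{\sigma,i}>n$;
\item $F_{\sigma,i}$ was not used at an earlier step, and $Z_{n-1}$
agrees with $A$ on it;
\item no node $\sigma\cat(i,u)$ occurs in $p(\sigma)$.
\end{itemize}
For such $i$, the node $\tau=\sigma\cat(i,A[\sigma,i])$ is admissible by
Lemma~\ref{lem:claims}, and hence regular. By Lemma~\ref{lem:step}, there
are such an $i$ and a word $v$ with
$Z_{n-1}^{i,v}\in G_{\Lambda_{n-1}}\setminus D_\tau$. Take the first such
pair, say that $F_{\sigma,i}$ is \emph{used}, and put
\[
 Z_n=Z_{n-1}^{i,v},\qquad e(a_n)=\tau.
\]
Since $B_{p(\tau)}=B_{p(\sigma)}\cup D_\tau$, we have
$Z_n\in G_{\Lambda_n}$. Both conditions are preserved.

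Step $n$ changes only positions above $n$, and depends on $T$ only
through $T\cap\{a_0,\ldots,a_n\}$. Thus $Z_T=\lim_nZ_n$ exists and
depends continuously on $T$. The classes $G_{\Lambda_n}$ are closed and
decreasing, so $Z_T$ belongs to all of them. The map $e$ preserves
parents, and it is injective because no block is used twice. Hence
$e[T]$ is a tree isomorphic to $T$.

Suppose that $T$ is ill-founded, and let
$\sigma_0\prec\sigma_1\prec\cdots$ be a path through $e[T]$. Then
$h=\bigcup_np(\sigma_n)$ is an infinite history, and
$Z_T\notin B_{p(\sigma_n)}$ for every $n$. By Lemma~\ref{lem:sufficient},
$z(Z_T)\in\rng(\Omega_U)$.

Conversely, suppose that $z(Z_T)\in\rng(\Omega_U)$. The sequence $Z_T$
agrees with $A$ on all but finitely many even positions. As $A$ is
arithmetically random, $Z_T$ is not arithmetical, so $z(Z_T)$ is not
left-r.e. Take the path given by Lemma~\ref{lem:necessary}. Each of its
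nonempty nodes has the form $\sigma\cat(i,A[\sigma,i])$, where $Z_T$
differs from $A$ on $F_{\sigma,i}$. These blocks are distinct, and $Z_0$
differs from $A$ on only finitely many of them. All the others were used
in the construction, so the corresponding nodes belong to $e[T]$. Thus
$e[T]$ has an infinite path, and so does $T$. This
proves~\eqref{eq:reduction}.
\end{proof}

\section{Consequences and further questions}\label{sec:further}

We record three consequences of the construction and then discuss what
remains open. Throughout this section, $U$ is the machine of
Section~\ref{sec:main}.

\subsection{Missing values and fibres}

The points of the closure of the range which are not values are always
$2$-random~\cite{DHMN}. They can form a coanalytic set of the greatest
possible complexity.

\begin{corollary}\label{cor:closure}
The set $\overline{\rng(\Omega_U)}\setminus\rng(\Omega_U)$ is
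$\boldsymbol\Pi^1_1$-complete.
\end{corollary}
\begin{proof}
The ill-founded trees are dense among the nonempty trees. By continuity,
every $z(Z_T)$ therefore lies in $\overline{\rng(\Omega_U)}$.
By~\eqref{eq:reduction}, it lies outside $\rng(\Omega_U)$ exactly when
$T$ is well-founded.
\end{proof}

\begin{corollary}\label{cor:fibres}
There is no Borel function $g:[0,1]\to\Cantor$ with $\Omega_U^{g(y)}=y$
for all $y\in\rng(\Omega_U)$. Moreover, for uncountably many $y$, the set
$\{X:\Omega_U^X=y\}$ is not a countable union of closed sets.
\end{corollary}
\begin{proof}
Given such a $g$, the range would be the Borel set
$\{y:\Omega_U^{g(y)}=y\}$. For the second assertion, recall the
Arsenin--Kunugui theorem \cite[Theorem~18.18]{Kechris}: a Borel subset of
$[0,1]\times\Cantor$ with $\sigma$-compact sections has Borel projection
to $[0,1]$. If there were only countably many exceptional $y$, we could
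remove them and apply this theorem to $\{(y,X):\Omega_U^X=y\}$. Again the
range would be Borel.
\end{proof}

\subsection{Dependence on the machine}

The behaviour in Theorem~\ref{thm:main} can be inserted into any given
operator.

\begin{corollary}\label{cor:local}
For every universal $V$ and every $t\in\Strings$, there is an Omega
operator which agrees with $\Omega_V$ outside $[t]$ and has
$\boldsymbol\Sigma^1_1$-complete range.
\end{corollary}
\begin{proof}
Since $V$ simulates a machine that halts on the empty input for every
oracle, there is $c$ with $\Omega_V^X\geq2^{-c}$ for all $X$. Put
$f(tX)=2^{-c-1}\Omega_U^X$, and let $f=\Omega_V$ outside $[t]$. The values
of $f$ below $2^{-c}$ form a scaled copy of $\rng(\Omega_U)$, so the range
of $f$ is $\boldsymbol\Sigma^1_1$-complete.

Choose $\rho$ with $U^X(\rho\xi)\simeq V^{tX}(\xi)$ for all $X$ and
$\xi$, and put $k=c+1+|\rho|$. Outside $[t]$, the function
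$f-2^{-k}\Omega_V$ equals $(1-2^{-k})\Omega_V$. At $tX$, it is $2^{-c-1}$
times the weight of the halting programs of $U^X$ that do not extend
$\rho$. It is thus lower semicomputable with values in $[0,1-2^{-k}]$,
and Lemma~\ref{lem:sum} applies.
\end{proof}

Our argument needs an interval in which the values of all oracles are
under control. In Theorem~\ref{thm:machine}, this is achieved by sending
every rejected oracle to a value of at least $1/2$. For a universal
machine given in advance, other oracles might produce the reals $z(Z_T)$
with $T$ well-founded. The proof therefore leaves the following question
open.

\begin{question}
Is there an Omega operator whose range is Borel? Is there one whose range
is closed?
\end{question}

The second part goes back to~\cite{DHMN}.

\end{document}
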